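\documentclass[12pt]{amsart}
\usepackage[left=2.8cm,top=2.8cm,right=2.8cm,bottom=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ip}{\mathcal{I}_{+}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\del}{\partial}
\newcommand{\tpi}{2\pi\mathrm{i}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Zl}{Z_{\bm{\lambda}}}
\newcommand{\Thl}{\Theta_{\bm{\lambda}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{Genus $g$ Virasoro Correlation Functions from Free Bosons}
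\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tuite and Welby showed that the normalised genus $g$ Virasoro $n$-point function of a simple, self-dual vertex operator algebra of strong CFT-type is obtained from the normalised partition function by applying a differential operator $\D_n$, given as a sum over Virasoro graphs. We give a short proof starting from the definitions. Partial fractions show that some universal operator, polynomial in the central charge, has this property. Its symbol can therefore be computed with free bosons, for which the Virasoro graphs are Wick contractions.
\end{abstract}

\maketitle

\section{Introduction}
A vertex operator algebra (VOA) $V$ of central charge $c$ which is simple, self-dual and of strong CFT-type has formal correlation functions on a Schottky uniformised Riemann surface of any genus $g\ge 2$. Let $Z_V$ be its partition function and $Z_M$ that of the rank one Heisenberg VOA $M$. The main theorem of Tuite and Welby \cite[Theorem~4.2]{TW2} evaluates the $n$-point function of the Virasoro vector $\omega$ as
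\[
Z_M^{-c}\,Z_V(\omega,z_1;\ldots;\omega,z_n)=\D_n(\bm z)\left(Z_M^{-c}Z_V\right),
\]
where $\D_n$ is an explicit differential operator in $3g-3$ period matrix elements, written as a sum over graphs. Analogous formulas are due to Hurley and Tuite \cite{HT} at genus zero and one, and to Gilroy and Tuite \cite{GT} at genus two. Leitner \cite{Le} has a related expansion for hyperelliptic surfaces.

The proofs in \cite{HT,GT,TW2} check that the graph sum obeys the Ward identity, by examining each way of adding a vertex to a graph. At genus $g$ this needs the coefficients of the Ward identity in terms of the Bers quasiform, their descent to moduli space, and five differential equations: for the period matrix, the holomorphic 1-forms, the bidifferential, the projective connection and $Z_M$.

In the proof given here the graph sum is never differentiated. We use the Ward identity only to see that \emph{some} operator, polynomial in $c$ and otherwise independent of $V$, takes the place of $\D_n$. A differential operator is determined by its action on exponentials, and exponentials of the period matrix are the normalised partition functions of charged free bosons. For these the graph sum is Wick's formula. Thus the Bers quasiform and the case analysis are not needed, and of the five differential equations we require only Rauch's formula, which we prove. We assume only standard genus zero VOA theory and classical facts about Riemann surfaces.

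In Section~2 we recall the Schottky uniformisation and prove two lemmas on differentials. In Section~3 we define correlation functions and obtain a recursion for them. This is the elementary part of the genus $g$ Zhu recursion of \cite{TW1}, with its coefficients left unevaluated.

In Section~4 we prove the theorem. The Heisenberg correlation and partition functions which appear there are known \cite{T,TW1}, and we rederive what we use. At genus zero, computing Virasoro correlators from $c$ free bosons and then continuing in $c$ is a familiar device in physics, e.g.\ \cite[\S4.4]{DK}, \cite[\S3.1]{HNZ}. The symbol of $\D_n$ appears at genus two as a bookkeeping tool in \cite{GT}. The step added here is to let the charges in the $g$ handles vary, so that free bosons determine the whole operator.

\section{Differentials on a Riemann Surface}
\subsection{Notational conventions}
Fix $g\ge2$ and let $\I:=\{\pm1,\ldots,\pm g\}$ and $\Ip:=\{1,\ldots,g\}$. The $3g$ Schottky parameters are $w_a$ and $\rho_a=\rho_{-a}$ for $a\in\I$. Put
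\[
\del_a^0:=\del_{w_a},\qquad \del_a^1:=\rho_a\del_{\rho_a},\qquad \del_a^2:=\rho_a\del_{w_{-a}},\qquad a\in\I .
\]
Those with $a\in\Ip$ form a basis of vector fields. Let $\R$ be the ring of formal power series in $\bm\rho=\rho_1,\ldots,\rho_g$ whose coefficients are rational functions of the $w_a$ and of the points $x,y,z_1,z_2,\ldots$ in use, and let $\F$ be its field of fractions. Residues, Laurent expansions and partial fractions are taken coefficientwise. We write differentials in the coordinate of the sphere and omit the factors $dx$.

\subsection{The Schottky uniformisation}
We recall some classical facts, e.g.\ \cite{Bo,Bu,Fa}. Let $\calC_a$ be the anticlockwise circle $|x-w_a|=|\rho_a|^{1/2}$, for distinct $w_a$ and small $\bm\rho$. The map
\[
\gamma_ax:=w_{-a}+\frac{\rho_a}{x-w_a}
\]
takes $\calC_a$ to $\calC_{-a}$, reversing its orientation. Sewing the common exterior of the circles by these maps gives a genus $g$ surface. It is marked by the cycles $\alpha_a=\calC_{-a}$ and paths $\beta_a$ from $x\in\calC_a$ to $\gamma_ax$, for $a\in\Ip$. With $\Gamma$ the group generated by the $\gamma_a$, the bidifferential of the second kind and the holomorphic 1-forms are
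\[
\omega(x,y)=\sum_{\gamma\in\Gamma}\frac{\gamma'(y)}{(x-\gamma y)^2},\qquad
\nu_a(x)=\oint_{\beta_a}\omega(x,\cdot)=\sum_{\gamma\in\Gamma}\left(\frac1{x-\gamma w_{-a}}-\frac1{x-\gamma\infty}\right).
\]
They are $\Gamma$-invariant 1-forms in $x$, with $\oint_{\alpha_a}\omega(\cdot,y)=0$ and $\oint_{\alpha_a}\nu_b=\tpi\,\delta_{ab}$. The sums converge locally uniformly for small $\bm\rho$ and $x,y$ away from the $w_a$, and we identify them with their Taylor series in $\R$. Apart from the term $(x-y)^{-2}$, the coefficients have poles in $x$ only at the $w_a$, and they vanish at $x=\infty$. The period matrix $\tau/\tpi$ and the projective connection $s$ are given by
\[
\tau_{ab}=\tau_{ba}:=\oint_{\beta_a}\nu_b,\qquad
s(x):=6\lim_{y\to x}\left(\omega(x,y)-\frac1{(x-y)^2}\right).
\]

\subsection{Formal $N$-forms}
For $f(x)\in\R$, $a\in\I$ and $j\in\Z$ define $\Res_a^jf:=\Res_{x=w_a}(x-w_a)^jf(x)$. For $N\ge1$, call $f$ a \emph{formal $N$-form} if its coefficients vanish at $x=\infty$ and
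\begin{equation}\label{eq:sew}
\Res_a^jf=(-1)^N\rho_a^{\,j+1-N}\Res_{-a}^{2N-2-j}f,\qquad a\in\I,\ j\in\Z .
\end{equation}
Let $[f]_N$ be the partial fraction expansion of $f$ in $x$ with all terms in $(x-w_a)^{-j-1}$, $j\ge2N-1$, deleted.

\begin{lemma}\label{lem:T}
There is an operator $T_N$ on $\R$, linear over the series independent of $x$, such that $f=T_N[f]_N$ for every formal $N$-form $f$.
\end{lemma}
\begin{proof}
By \eqref{eq:sew}, the deleted terms add up to
\[
Sf:=(-1)^N\sum_{a\in\I}\sum_{j\ge2N-1}\frac{\rho_a^{\,j+1-N}}{(x-w_a)^{j+1}}\Res_{-a}^{2N-2-j}f .
\]
Thus $[f]_N=(1-S)f$. Since $S$ raises the order in $\bm\rho$, we may take $T_N:=\sum_{k\ge0}S^k$.
\end{proof}

If $f$ is $\omega(x,y)$, $\nu_b(x)$ or a product of these, then $\tpi\Res_a^jf=\oint_{\calC_a}(x-w_a)^jf\,dx$: enlarge $\calC_a$ to a small circle independent of $\bm\rho$ and integrate termwise. The substitution $x\mapsto\gamma_ax$ then shows that $\omega(x,y)$ and $\nu_b(x)$ are formal 1-forms. Their $\alpha$-periods give their residues, so
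\begin{equation}\label{eq:T1}
\omega(x,y)=T_1\left(\frac1{(x-y)^2}\right),\qquad
\nu_a(x)=T_1\left(\frac1{x-w_{-a}}-\frac1{x-w_a}\right).
\end{equation}

\subsection{Variations of moduli}\label{ss:moduli}
The next lemma is Rauch's formula \cite{R} in Schottky parameters.

\begin{lemma}\label{lem:Rauch}
$\del_e^\ell\tau_{ab}=\Res_e^\ell(\nu_a\nu_b)$ for $a,b,e\in\Ip$ and $\ell=0,1,2$.
\end{lemma}
\begin{proof}
Let a dot denote $\del_e^\ell$ at fixed $x$, and let $u(x):=\int_\infty^x\nu_a$. The $\alpha$-periods of $\nu_a$ are constant, so $\dot u$ is single-valued and holomorphic on and outside the circles. For $k\in\Ip$ we have $u(\gamma_kx)-u(x)\equiv\tau_{ak}$ modulo $\tpi$, and $\dot\gamma_k=-\delta_{ke}(x-w_e)^\ell\gamma_k'$. Hence
\[
\dot u(\gamma_kx)-\dot u(x)=\dot\tau_{ak}+\delta_{ke}(x-w_e)^\ell\nu_a(x).
\]
Multiply by $\nu_b(x)$, integrate over $\calC_k$ and sum over $k\in\Ip$. The left side gives $-\sum_{k\in\I}\oint_{\calC_k}\dot u\,\nu_b$, which is zero by Cauchy's theorem. The right side gives $\tpi\left(-\dot\tau_{ab}+\Res_e^\ell(\nu_a\nu_b)\right)$.
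\end{proof}

Conjugating $\Gamma$ by a M\"obius map does not change $\tau$. This action is generated by the three-dimensional space of vector fields
\[
\D^p:=\sum_{a\in\I}\left(p(w_a)\del_a^0+p'(w_a)\del_a^1+\tfrac12p''(w_a)\del_a^2\right),
\]
for polynomials $p$ of degree at most two, since $\D^p(\gamma_ax)=p(\gamma_ax)-p(x)\gamma_a'(x)$. We call $F\in\F$ \emph{M\"obius invariant} if $\D^pF=0$ for all such $p$.

Let $\K$ be any set of $3g-3$ pairs $(a,b)$ for which the $\tau_{ab}$ are local coordinates somewhere on moduli space. By analytic continuation their differentials are generically independent. Complete them to generic local coordinates on the parameter space by three Schottky parameters $t_1,t_2,t_3$. The Jacobian matrix has entries in $\F$ by Lemma~\ref{lem:Rauch}. Hence the coordinate vector fields $\del_{ab}:=\del_{\tau_{ab}}$, $(a,b)\in\K$, and $\del_{t_i}$ act as commuting derivations of $\F$. The $\del_{t_i}$ and the $\D^p$ span the same space over $\F$, namely the vector fields annihilating these $\tau_{ab}$. So a M\"obius invariant $F$ has $\del_{t_i}F=0$, and its derivatives by the $\del_{ab}$ do not depend on the choice of the $t_i$.

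\section{Vertex Operator Algebras and Genus $g$ Correlation Functions}
\subsection{Vertex operator algebras}\label{ss:VOA}
The following facts are standard \cite{FHL,LL,Li}. Let $V$ be a VOA with vertex operators $Y(u,z)=\sum_ju(j)z^{-j-1}$, vacuum $\vac$, Virasoro vector $\omega$ and central charge $c$, and put $L(j)=\omega(j+1)$. We assume that $V$ is simple, self-dual and of strong CFT-type ($V=\bigoplus_{k\ge0}V_k$, $V_0=\C\vac$ and $L(1)V_1=0$). Then $V$ has a unique non-degenerate invariant bilinear form with $\langle\vac,\vac\rangle=1$. If $u$ is quasiprimary of weight $N$, then the adjoint of $u(j)$ is $(-1)^Nu(2N-2-j)$.

The genus zero function
\[
Z^{(0)}(\bm{v,z}):=\langle\vac,Y(v_1,z_1)\cdots Y(v_n,z_n)\vac\rangle
\]
is rational, is symmetric in the pairs $(v_k,z_k)$, and has poles only where two points meet. For all $j\in\Z$,
\begin{equation}\label{eq:OPE}
\Res_{x=z_k}(x-z_k)^jZ^{(0)}(u,x;\bm{v,z})=Z^{(0)}(\ldots;u(j)v_k,z_k;\ldots).
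\end{equation}
For $u$ quasiprimary of weight $N$ we also have $Z^{(0)}(u,x;\bm{v,z})=O(x^{-2N})$ as $x\to\infty$.

An example with $c=r$ is the VOA $V_\Lambda=\bigoplus_{\lambda\in\Lambda}M^r\otimes e^\lambda$ of a positive definite even lattice $\Lambda$ of rank $r$. The Heisenberg subVOA $M^r$ preserves each summand. It is generated by quasiprimary vectors $h^1,\ldots,h^r$ of weight one, with
\[
h^i(j)h^k=\delta_{j1}\delta_{ik}\vac\quad(j\ge0),\qquad \omega=\tfrac12\sum_{i=1}^rh^i(-1)h^i .
\]
On $M^r\otimes e^\lambda$ the mode $h^i(0)$ acts as the $i$th orthonormal coordinate $\lambda^i$ of $\lambda$, and the bilinear form pairs this summand with $M^r\otimes e^{-\lambda}$. The genus zero function of vectors $e^{\lambda_k}$ with $\sum_k\lambda_k=0$ is a non-zero multiple of $\prod_{k<l}(z_k-z_l)^{\lambda_k\cdot\lambda_l}$. We write $M:=M^1$.

\subsection{Genus $g$ correlation functions}
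For $a\in\Ip$ let $b_a$ run over a homogeneous basis of $V$, with dual basis $\overline b_a$, and put $b_{-a}:=\rho_a^{\wt(b_a)}\overline b_a$. As in \cite{TW1,TW2}, define
\begin{equation}\label{eq:Z}
Z_V(\bm{v,z}):=\sum_{b_1,\ldots,b_g}Z^{(0)}(\bm{v,z};b_1,w_1;b_{-1},w_{-1};\ldots;b_g,w_g;b_{-g},w_{-g})\in\R .
\end{equation}
The case of no insertions is the partition function $Z_V=1+O(\bm\rho)$. In particular $Z_M^{c}:=\exp(c\log Z_M)$ lies in $\R$.

For $V=V_\Lambda$, charges $\bm\lambda=\lambda_1,\ldots,\lambda_g\in\Lambda$ and insertions from $M^r$, we define $\Zl(\bm{v,z})$ by the same sum with $b_a$ running over a homogeneous basis of $M^r\otimes e^{\lambda_a}$ only. The partition function $\Zl$ is non-zero, because its lowest term comes from $b_a=e^{\lambda_a}$. For $r=1$ and $\bm\lambda=\bm0$ we recover the functions of $M$. From now on $Z$ stands for either $Z_V$ or $\Zl$, with $c=r$ in the second case.

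\begin{lemma}\label{lem:rec}
Let $f(x):=Z(u,x;\bm{v,z})$ for $u$ quasiprimary of weight $N\ge1$. Then $\Res_a^jf$ is the sum $Z(\bm{v,z})$ with $u(j)b_a$ in place of $b_a$, and $f$ is a formal $N$-form with
\begin{equation}\label{eq:rec}
f=T_N\Bigg(\sum_{a\in\I}\sum_{\ell=0}^{2N-2}\frac{\Res_a^\ell f}{(x-w_a)^{\ell+1}}
+\sum_{k=1}^n\sum_{j\ge0}\frac{Z(\ldots;u(j)v_k,z_k;\ldots)}{(x-z_k)^{j+1}}\Bigg).
\end{equation}
\end{lemma}
\begin{proof}
The first claim is \eqref{eq:OPE}. Since $u(j)$ lowers weights by $j+1-N$, the formula for its adjoint gives
\[
\sum_{b_a}u(j)b_a\otimes b_{-a}=(-1)^N\rho_a^{\,j+1-N}\sum_{b_a}b_a\otimes u(2N-2-j)b_{-a},\qquad a\in\Ip .
\]
This is \eqref{eq:sew} for $a$, and replacing $j$ by $2N-2-j$ gives it for $-a$. By \eqref{eq:OPE} the bracket in \eqref{eq:rec} is $[f]_N$, so Lemma~\ref{lem:T} applies.
\end{proof}

\section{Genus $g$ Virasoro Correlation Functions}
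\subsection{Virasoro graphs}
A \emph{Virasoro graph} $g_n$ of order $n$ \cite{HT} is a directed graph on the labelled vertices $z_1,\ldots,z_n$, with loops allowed, in which every indegree and outdegree is at most one. Its components are cycles and chains, an isolated vertex being a chain. Let $\kappa$ be the number of cycles and $m$ the number of chains, and let the $k$th chain run from the vertex $x_k$ to the vertex $y_k$. Let $\E(g_n)$ be the product over the edges $z_i\to z_j$ of $\omega(z_i,z_j)$ if $i\ne j$, and of $\frac16s(z_i)$ if $i=j$. The operator of \cite{TW2} is
\begin{equation}\label{eq:Dn}
\D_n(\bm z):=\sum_{g_n}\left(\frac c2\right)^{\kappa}\E(g_n)
\sum_{(a_1,b_1),\ldots,(a_m,b_m)\in\K}\Bigg(\prod_{k=1}^m\nu_{a_k}(x_k)\nu_{b_k}(y_k)\Bigg)\del_{a_1b_1}\cdots\del_{a_mb_m}.
\end{equation}

\begin{theorem}[Tuite--Welby]\label{thm:main}
Let $V$ be a simple, self-dual VOA of strong CFT-type and central charge $c\in\C$, and let $\Theta_V:=Z_M^{-c}Z_V$. For every $g\ge2$, every $n\ge0$ and every choice of $\K$,
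\[
Z_M^{-c}\,Z_V(\omega,z_1;\ldots;\omega,z_n)=\D_n(\bm z)\,\Theta_V .
\]
\end{theorem}

The proof compares the next two propositions. We abbreviate $Z(\omega,z_1;\ldots;\omega,z_n)$ to $Z(\bm{\omega,z})$.

\subsection{A universal operator}
Let $\bm\xi=(\xi_{ab})_{(a,b)\in\K}$ be indeterminates. For $P\in\F[c,\bm\xi]$ let $P(c,\bm\del)$ be the operator obtained by putting $\del_{ab}$ for $\xi_{ab}$, with the coefficients on the left.

\begin{proposition}\label{prop:univ}
There is a polynomial $P_n\in\F[c,\bm\xi]$, the same for all $Z=Z_V$ and all $Z=\Zl$, such that
\[
Z_M^{-c}\,Z(\bm{\omega,z})=P_n(c,\bm\del)\left(Z_M^{-c}Z\right).
\]
\end{proposition}
\begin{proof}
Take $u=\omega$ in Lemma~\ref{lem:rec}. Then
\begin{equation}\label{eq:res}
\Res_a^\ell Z(\omega,x;\bm{\omega,z})=\del_a^\ell Z(\bm{\omega,z}),\qquad a\in\I,\ \ell=0,1,2 .
\end{equation}
Indeed, $L(-1)$ and $L(0)$ applied to $b_a$ act on \eqref{eq:Z} as $\del_{w_a}$ and $\rho_a\del_{\rho_a}$, while $\Res_a^2=\rho_a\Res_{-a}^0$ by \eqref{eq:sew}. The vectors $\omega(j)\omega$ are $L(-1)\omega$, $2\omega$, $0$, $\frac c2\vac$ for $j=0,1,2,3$ and vanish for $j>3$. With $F_n(\bm z):=Z(\bm{\omega,z})$, equation \eqref{eq:rec} therefore becomes the Ward identity
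\begin{align*}
F_{n+1}(x,\bm z)=T_2\Bigg(&\sum_{a\in\I}\sum_{\ell=0}^2\frac{\del_a^\ell F_n}{(x-w_a)^{\ell+1}}\\
&+\sum_{k=1}^n\left(\frac{\del_{z_k}F_n}{x-z_k}+\frac{2F_n}{(x-z_k)^2}
+\frac c2\,\frac{F_{n-1}(\ldots,\widehat{z_k},\ldots)}{(x-z_k)^4}\right)\Bigg),
\end{align*}
where $\widehat{z_k}$ is omitted. The numerators are independent of $x$ and so pass through $T_2$, leaving coefficients which do not depend on $Z$. Also $F_0=Z$ is independent of $\bm z$. By induction $F_n=Q_nZ$, where $Q_n$ is a fixed differential operator in the Schottky parameters with coefficients in $\R[c]$. The same holds for $Z_M^{-c}Q_nZ_M^c$, as conjugation replaces $\del_a^\ell$ by $\del_a^\ell+c\,\del_a^\ell\log Z_M$.

For $p$ of degree at most two, $p(x)Z(\omega,x)=O(x^{-2})$ at infinity, so its residues sum to zero. By \eqref{eq:res} this says that $\D^pZ=0$. Thus $Z$, $Z_M$ and $Z_M^{-c}Z$ are M\"obius invariant. To obtain $P_n$, write $Z_M^{-c}Q_nZ_M^c$ in terms of the commuting derivations $\del_{ab},\del_{t_i}$ of \S\ref{ss:moduli} and discard the terms containing a $\del_{t_i}$.
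\end{proof}

\subsection{Free bosons}
For a symmetric $g\times g$ matrix $B$ define
\[
\phi_B:=\frac12\sum_{a,b\in\Ip}B_{ab}\tau_{ab},\qquad
\nu_B(x,y):=\sum_{a,b\in\Ip}B_{ab}\nu_a(x)\nu_b(y),
\]
and
\[
W_n(c,B):=\sum_{g_n}\left(\frac c2\right)^{\kappa}\E(g_n)\prod_{k=1}^m\frac12\nu_B(x_k,y_k).
\]

\begin{proposition}\label{prop:Wick}
Let $\Lambda$ have rank $r$, let $B_{ab}=\lambda_a\cdot\lambda_b$ and let $\Thl:=Z_M^{-r}\Zl$. Then
\begin{enumerate}
\item[(i)] $\Zl(\bm{\omega,z})=W_n(r,B)\,\Zl$;
\item[(ii)] $\del\Thl=(\del\phi_B)\,\Thl$ for every vector field $\del$ in the Schottky parameters.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Take $u=h^i$ in Lemma~\ref{lem:rec}. The mode $h^i(0)$ acts on $b_{\pm a}$ as $\pm\lambda_a^i$. With $\mu^i:=-\sum_{a\in\Ip}\lambda_a^i\nu_a$, equations \eqref{eq:rec} and \eqref{eq:T1} give, for insertions $\bm h=h^{i_1},\ldots,h^{i_n}$,
\[
\Zl(h^i,x;\bm{h,z})=\mu^i(x)\Zl(\bm{h,z})+\sum_{k=1}^n\delta_{ii_k}\,\omega(x,z_k)\,\Zl(\ldots;\widehat{h^{i_k},z_k};\ldots).
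\]
Iterating, we obtain Wick's formula: $\Zl(\bm{h,z})/\Zl$ is a sum over the partial matchings of the insertions, with a factor $\delta_{i_ki_l}\omega(z_k,z_l)$ for each matched pair and $\mu^{i_k}(z_k)$ for each unmatched insertion.

By \eqref{eq:OPE} with $j=-1$, inserting $h^i(-1)h^i$ at $z$ amounts to inserting $h^i$ at both $y$ and $z$ and taking the constant term in $y-z$. This turns a factor $\omega(y,z)$ into $\frac16s(z)$ and puts $y=z$ in any other factor. Hence $\Zl(\bm{\omega,z})/\Zl$ is $2^{-n}$ times a sum over the partial matchings of $2n$ labelled legs, two at each vertex $z_k$. A matching joins the vertices into undirected cycles and chains, with the edge factors of $\E$. The index $i$ is constant on each component. Summing over it gives $r$ for a cycle, and $\sum_i\mu^i(x)\mu^i(y)=\nu_B(x,y)$ for a chain with ends $x,y$.

Orient a matching by calling one leg at each vertex incoming and the other outgoing, so that every matched pair has one leg of each kind. Each component has exactly two orientations, including a loop or an isolated vertex. An oriented matching is the same thing as a Virasoro graph together with one of the $2^n$ choices of incoming legs. So $2^{-n}\sum_{\text{matchings}}$ may be replaced by $\sum_{g_n}2^{-\kappa-m}$, which proves (i).

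(ii) The case $n=1$ of (i), for $\Zl$ and for $Z_M$, gives
\[
\frac{\Zl(\omega,x)}{\Zl}-r\,\frac{Z_M(\omega,x)}{Z_M}=\frac12\nu_B(x,x).
\]
Apply $\Res_e^\ell$ for $e\in\Ip$ and $\ell=0,1,2$. The left side becomes $\del_e^\ell\Thl/\Thl$ by \eqref{eq:res}, and the right side becomes $\del_e^\ell\phi_B$ by Lemma~\ref{lem:Rauch}.
\end{proof}

\subsection{Identification of the operator}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:univ} it suffices to show that $P_n(c,\bm\del)=\D_n$. We claim that
\begin{equation}\label{eq:symbol}
e^{-\phi_B}P_n(c,\bm\del)\,e^{\phi_B}=W_n(c,B)
\end{equation}
for all $c\in\C$ and all complex symmetric $B$. The left side is computed by replacing each $\del_{ab}$ by $\del_{ab}+(\del_{ab}\phi_B)$ and applying the result to $1$. Thus both sides are polynomials over $\F$ in $c$ and the entries of $B$.

Let $c=r\ge g$ be an integer, and let $B$ be positive definite and integral with even diagonal. Then $B$ is the Gram matrix of vectors $\lambda_1,\ldots,\lambda_g$ in an even lattice of rank $r$, namely the orthogonal sum of $(\Z^g,B)$ and $(\sqrt2\,\Z)^{r-g}$. By Proposition~\ref{prop:Wick}(ii), the left side of \eqref{eq:symbol} is $\Thl^{-1}P_n(r,\bm\del)\Thl$. This equals $W_n(r,B)$ by Propositions~\ref{prop:univ} and \ref{prop:Wick}(i). These pairs $(r,B)$ are Zariski dense, since the off-diagonal entries of $B$ may be any integers, and then $r$ and the diagonal entries may be any sufficiently large even integers. The claim follows.

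Now choose $B$ so that $\phi_B=\sum_{(a,b)\in\K}\xi_{ab}\tau_{ab}$ for arbitrary $\xi_{ab}\in\C$; in terms of matrix units, $B=\sum_{(a,b)\in\K}\xi_{ab}(E_{ab}+E_{ba})$. The left side of \eqref{eq:symbol} is then $P_n(c,\bm\xi)$. On the right side a chain from $x$ to $y$ has the factor
\[
\frac12\sum_{(a,b)\in\K}\xi_{ab}\big(\nu_a(x)\nu_b(y)+\nu_a(y)\nu_b(x)\big).
\]
Reversing a chain gives a Virasoro graph with the same $\kappa$ and $\E$, so in the sum over graphs this factor may be replaced by $\sum_{(a,b)\in\K}\xi_{ab}\nu_a(x)\nu_b(y)$. Therefore
\[
P_n(c,\bm\xi)=\sum_{g_n}\left(\frac c2\right)^{\kappa}\E(g_n)\prod_{k=1}^m\ \sum_{(a,b)\in\K}\nu_a(x_k)\nu_b(y_k)\,\xi_{ab},
\]
and putting $\del_{ab}$ for $\xi_{ab}$ gives \eqref{eq:Dn}.
\end{proof}

\begin{remark}
Multiplying by $dz_1^2\cdots dz_n^2$ gives the statement $G_n(\bm z)=\D_n(\bm z)\Theta_V$ of \cite{TW2} for correlation forms. As there, the identity is formal and no convergence is assumed for $V$. When the series \eqref{eq:Z} converge for small $\bm\rho$, it is an identity of meromorphic functions and persists under analytic continuation.
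\end{remark}

\end{document}
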